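\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\bz}{\mathbf z}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Uniqueness and instability of concentrated vortices]{Uniqueness and instability of concentrated vortices of arbitrary profile for 2D steady Euler flow in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
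We consider steady Euler flows in a bounded simply connected planar domain whose vorticity consists of $k$ cores of size $\ep$. The circulations may have either sign, and each core carries an arbitrary bounded, one-signed distribution of vorticity. Near every non-degenerate critical point of the Kirchhoff--Routh function we show that there is exactly one such flow which is monotone in each core. Our main result is that these flows inherit the instability of point vortices. If the limiting equilibrium has an unstable eigenvalue, then for each fixed small $\ep$, arbitrarily small displacements of the cores grow exponentially to a size independent of $\ep$. Consequently a single vortex at a non-degenerate critical point of the Robin function is nonlinearly stable if and only if that point is a local minimum.
\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} Steady Euler flow; rearrangements; Kirchhoff--Routh function; local uniqueness; nonlinear instability.}

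\section{Introduction and main results}

Let $\Omega\subset\mathbb R^2$ be a bounded simply connected domain of class $C^{2,\alpha}$. The vorticity $\omega$ of an ideal fluid filling $\Omega$ obeys
\begin{equation}\label{1-1}
\partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad \psi(x)=\int_\Omega G(x,y)\omega(y)\,dy,
\end{equation}
where $\nabla^\perp=(\partial_2,-\partial_1)$ and
$$G(x,y)=N(x-y)-H(x,y),\qquad N(x)=\frac1{2\pi}\ln\frac1{|x|},$$
is the Dirichlet Green function. By Yudovich's theorem \cite{Yu}, bounded data generate a unique global weak solution. It is transported by a flow of area-preserving homeomorphisms and conserves the energy $E(\omega)=\frac12\int_\Omega\omega\psi$.

Fix nonzero circulations $\kappa_1,\dots,\kappa_k$. Point vortices at $\bz=(z_1,\dots,z_k)$ move according to $\dot\bz=-\frac12\mathbb K\nabla\cW(\bz)$, where
$$\cW(\bz)=\sum_i\kappa_i^2H(z_i,z_i)-\sum_{i\ne j}\kappa_i\kappa_jG(z_i,z_j)$$
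is the Kirchhoff--Routh function. The antisymmetric matrix $\mathbb K$ is defined by $\mathbb K\nabla=(\kappa_i^{-1}\nabla_{z_i}^\perp)_{i=1}^k$. At a critical point $\bz_0$ of $\cW$, the linearized system has the matrix
$$\mathbb A=-\tfrac12\,\mathbb K\,D^2\cW(\bz_0).$$

Since the work of Turkington \cite{Tu}, such equilibria have been approximated by steady flows with small cores. One prescribes either the distribution of the vorticity \cite{Bu1,EM} or its dependence on $\psi$ \cite{SV}. Local uniqueness near a non-degenerate critical point was proved for patches by Cao, Guo, Peng and Yan \cite{CGPY}. It was proved for the power law $\ep^2\omega=(\psi-\mu_i)_+^\gamma$ by Cao, Yu and Zou \cite{CYZ}, whose paper is our starting point. Together with a theorem of Burton \cite{Bu2}, uniqueness gives the stability of one such vortex at a minimum of the Robin function $H(x,x)$, see \cite{CW1,CYZ}. For general distributions, Wang \cite{W} and Wang and Zuo \cite{WZ} obtained stable \emph{sets} of local energy maximizers, and Cao and Wang \cite{CW2} showed that a nearly radial vortex stays near a minimum for all time. Maximizing patches of any area in convex domains are treated in \cite{CWW}.

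These stability results concern maxima of the energy. The constructions also produce steady flows at saddle points of $\cW$, and one expects them to be unstable. The convergence to point vortex dynamics \cite{MP,BM} cannot prove this. Its error is a power of $\ep$, whereas Lyapunov stability concerns perturbations tending to zero at fixed $\ep$. For the same reason, the concentrated solutions of Donati \cite{Do}, which leave an unstable configuration in time $O(|\ln\ep|)$, do not decide the stability of a steady flow. The general instability theorems \cite{BGS,Lin} require a regular steady state together with an unstable eigenvalue of the linearized Euler operator.

Here we prove the expected instability, and also existence and uniqueness, for arbitrary bounded distributions.

Fix $M>0$, a function $\varpi$ with $\varpi(0^+)=0$, and a radius $R\ge8$, and write $B=B_R(0)$. Let $\mathcal P$ be the set of radial nonincreasing functions $\rho$ such that
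$$0\le\rho\le M,\qquad \operatorname{supp}\rho\subset\overline{B_1},\qquad \int\rho=1,\qquad \rho(0^+)-\rho(r)\le\varpi(r).$$
We call them \emph{profiles}. After normalization, the symmetric decreasing rearrangement of any bounded, compactly supported function $\zeta\ge0$, $\zeta\not\equiv0$, belongs to such a class. Jumps and flat parts are allowed.

Let $\cR(\rho)$ be the set of rearrangements of $\rho$ that vanish outside $B$. Given $\rho_1,\dots,\rho_k\in\mathcal P$ and $\bzeta=(\zeta_1,\dots,\zeta_k)$ with $\zeta_i\in\cR(\rho_i)$, put
$$\omega[\bz,\bzeta](x)=\sum_{i=1}^k\frac{\kappa_i}{\ep^2}\,\zeta_i\Big(\frac{x-z_i}{\ep}\Big).$$
We say that $\bzeta$ is \emph{centered} if $\int y\,\zeta_i(y)\,dy=0$ for all $i$.

\begin{definition}\label{def1}
The function $\omega[\bz,\bzeta]$, with stream function $\psi$, is a \emph{steady vortex} if
\begin{itemize}
\item[($\mathbf A$)] $\bzeta$ is centered, and each $\zeta_i$ vanishes outside $B_{R/2}$;
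\item[($\mathbf B$)] in $B$, each $\zeta_i(y)$ is a nondecreasing function of $\kappa_i\psi(z_i+\ep y)$.
\end{itemize}
\end{definition}

A steady vortex is a stationary weak solution of \eqref{1-1}, since near each core $\omega\nabla^\perp\psi$ is the rotated gradient of a function of $\psi$. The monotone functions in ($\mathbf B$) are unknowns of the problem. The constants in the following theorems do not depend on $\ep$ or on the choice of profiles in $\mathcal P$.

\begin{theorem}\label{thm1}
Let $\bz_0$ be a non-degenerate critical point of $\cW$. There are $\eta_0,\ep_0,C>0$ such that, for every $\ep\le\ep_0$ and all $\rho_1,\dots,\rho_k\in\mathcal P$, there is exactly one steady vortex $\omega_\ep=\omega[\bz,\bzeta]$ with $|\bz-\bz_0|\le\eta_0$. It satisfies
$$|\bz-\bz_0|\le C\ep^2,\qquad \operatorname{supp}\zeta_i\subset B_{3/2},\qquad \|\zeta_i-\rho_i\|_{L^1}\le C\ep^{1/2}.$$
\end{theorem}

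The next theorem is our main result. In it the critical point may be degenerate.

\begin{theorem}\label{thm2}
Let $\bz_0$ be a critical point of $\cW$, and suppose that $\mathbb A$ has an eigenvalue with real part greater than some $\lambda>0$. There are $\eta_*,\ep_*,C>0$ and a nonzero subspace $X_+\subset\mathbb R^{2k}$ such that the following holds for every steady vortex $\bar\omega=\omega[\bar\bz,\bar\bzeta]$ with $\ep\le\ep_*$ and $|\bar\bz-\bz_0|\le\eta_*$.
\begin{itemize}
\item[(i)] Let $\xi^0\in X_+$ with $0<|\xi^0|\le\eta_*$, and let $\omega(t)$ solve \eqref{1-1} with $\omega(0)=\omega[\bar\bz+\xi^0,\bar\bzeta]$. Then at some time $0<T\le\lambda^{-1}\ln(C/|\xi^0|)$ we have $\omega(T)=\omega[\bz,\bzeta]$ with $\bzeta$ centered, and
$$|\bz-\bar\bz|\ge\eta_*,\qquad \|\omega(T)-\bar\omega\|_{L^1(\Omega)}\ge2\min_i|\kappa_i|.$$
\item[(ii)] There is a nonstationary bounded solution of \eqref{1-1} on $\Omega\times\mathbb R$ which converges to $\bar\omega$ in every $L^p(\Omega)$, $p<\infty$, as $t\to-\infty$.
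\end{itemize}
\end{theorem}

As $\xi^0\to0$, the data in (i) converge to $\bar\omega$ in every $L^p$ with $p<\infty$. Thus $\bar\omega$ is Lyapunov unstable, and the perturbation does no more than shift the cores rigidly. The hypothesis on $\mathbb A$ holds at every non-degenerate critical point of odd Morse index, because there $\det\mathbb A<0$ and so $\mathbb A$ has a positive eigenvalue.

For $4/3<p<\infty$, we call $\bar\omega$ \emph{stable in $L^p$} if for every $a>0$ there is $a'>0$ with the following property: each energy-conserving solution $\omega\in L^\infty_{\rm loc}(\mathbb R;L^p(\Omega))$ with $\|\omega(0)-\bar\omega\|_{L^p}<a'$ satisfies $\|\omega(t)-\bar\omega\|_{L^p}<a$ for all $t$.

\begin{theorem}\label{thm3}
Let $k=1$, let $z_0$ be a non-degenerate critical point of the Robin function, and let $4/3<p<\infty$. For all small $\ep$ and all $\rho\in\mathcal P$, the vortex $\omega_\ep$ of Theorem \ref{thm1} is stable in $L^p$ if and only if $z_0$ is a local minimum.
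\end{theorem}

\begin{corollary}\label{cor1}
Let $\Omega$ be convex. For all small $\ep$ and all $\rho\in\mathcal P$, the energy has exactly one maximizer among the rearrangements of $\ep^{-2}\rho(\cdot/\ep)$ in $\Omega$. This maximizer is stable in $L^p$ for $4/3<p<\infty$.
\end{corollary}

\begin{remark}
The power-law vortices of \cite{CYZ} are steady vortices in our sense, after $\ep$ is multiplied by a constant. Indeed, their rescaled vorticities have uniformly bounded supports and are uniformly H\"older continuous, so their symmetric rearrangements lie in one class $\mathcal P$. Theorem \ref{thm2} therefore gives the converse of the stability theorem of \cite{CYZ}. It applies to patches as well.
\end{remark}

\begin{remark}
All our results require $\ep$ to be small. We do not settle the question, raised in \cite{CYZ}, of uniqueness at all scales. For $k\ge2$ we make no claim about stability when the spectrum of $\mathbb A$ is purely imaginary.
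\end{remark}

The proofs rest on a coercivity inequality at an \emph{exact} steady core, with no remainder (Proposition \ref{prop2-3}). For a radial core it follows from an observation of Yan and Yao \cite{YY}: a small quadratic term can be added to the kernel without losing Riesz's inequality. We carry the inequality over to non-radial cores by straightening the streamlines and using a duality argument on each level set. No derivative of the vorticity is taken. We then show that a displacement $\xi$ of the centers deforms the cores by only $O(\ep^2|\xi|)$. The factor $\ep^2$ exactly compensates the speed $\ep^{-2}$ at which the cores turn. This prevents fluid from leaking out of them before $\xi$ has become of order one.

Section 2 deals with one core. Theorem \ref{thm1} is proved in Section 3, Theorem \ref{thm2} in Section 4, and Theorem \ref{thm3} and Corollary \ref{cor1} in Section 5. The Appendix contains two lemmas on rearrangements.

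\section{The estimates for a single core}

In this section $\rho\in\mathcal P$, and constants depend only on $M$, $\varpi$ and $R$. For $0<s<\rho(0^+)$, the set $\{\rho>s\}$ is a disk of radius $r(s)\le1$. Integrals in $s$ are taken over this range. The potential $\psi_\rho=N*\rho$ satisfies $-\psi_\rho'(r)=(2\pi r)^{-1}\int_{B_r}\rho$. Hence, with $c_0=(8\pi R^2)^{-1}$,
\begin{equation}\label{2-1}
c_0r\le-\psi_\rho'(r)\le\tfrac M2r\quad\text{for }r\le2R,\qquad |D^2\psi_\rho|\le M.
\end{equation}
We shall also use the elementary bound
\begin{equation}\label{2-2}
\|\nabla N*h\|_{L^\infty}\le C\big(\|h\|_{L^1}\|h\|_{L^\infty}\big)^{1/2}.
\end{equation}

Write $m(h)=\int y\,h(y)\,dy$. If $h$ is bounded, has zero integral and vanishes outside $B_{2R}$, set
$$\|h\|^2=\int h\,N*h=\int_{\mathbb R^2}|\nabla N*h|^2.$$
Then $|\int\phi h|\le\|\nabla\phi\|_{L^2(\mathbb R^2)}\|h\|$ for bounded, locally Lipschitz $\phi$. By subtracting a constant, extending and cutting off, we get
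\begin{equation}\label{2-3}
\Big|\int\phi h\Big|\le C\|\nabla\phi\|_{L^\infty(B_{2R})}\|h\|.
\end{equation}
We may therefore fix $0<b\le(32\pi R^2)^{-1}$ so small that the quadratic form
$$q(h)=\|h\|^2-b|m(h)|^2$$
satisfies $q(h)\ge\frac12\|h\|^2$. Put $\vartheta=b/(2M)$ and
$$\mathcal F(\zeta)=\frac12\int\zeta\,N*\zeta-\frac b2|m(\zeta)|^2.$$

The radial case follows the argument of \cite{YY}.

\begin{lemma}\label{lem2-1}
Let $0\le\tilde\rho\le M$ be radial and nonincreasing, with mass $\mathfrak m\ge1/2$. Let $\zeta$ be a rearrangement of $\tilde\rho$ that vanishes outside $B_{2R}$. Then
\begin{gather}
\mathcal F(\tilde\rho)-\mathcal F(\zeta)\ge\frac{b\mathfrak m}2\int|y|^2(\zeta-\tilde\rho)\ge c\|\zeta-\tilde\rho\|_{L^1}^2,\label{2-4}\\
\frac12q(\zeta-\tilde\rho)\le(1-2\vartheta)\int\psi_{\tilde\rho}\,(\tilde\rho-\zeta).\label{2-5}
\end{gather}
\end{lemma}

\begin{proof}
The kernel $N_b(y)=N(y)+\frac b2|y|^2$ is radially nonincreasing for $|y|\le4R$. Continue it by a constant for $|y|>4R$. By Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}, the quantity
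$$\frac12\int\zeta\,N_b*\zeta=\mathcal F(\zeta)+\frac{b\mathfrak m}2\int|y|^2\zeta$$
does not decrease when $\zeta$ is replaced by $\tilde\rho$. This is the first inequality in \eqref{2-4}. If $|A|=|B_r|$, then
$$\int|y|^2(\mathbf 1_A-\mathbf 1_{B_r})=\int_{A\triangle B_r}\big||y|^2-r^2\big|\ge\frac{|A\triangle B_r|^2}{4\pi}.$$
Integration over the level sets and the Cauchy--Schwarz inequality give the second.

Let $\tilde D=\int\psi_{\tilde\rho}(\tilde\rho-\zeta)\ge0$. Then $\mathcal F(\tilde\rho)-\mathcal F(\zeta)=\tilde D-\frac12q(\zeta-\tilde\rho)$. The function $\psi_{\tilde\rho}+\frac M4|y|^2$ is radially nondecreasing, so $\tilde D\le\frac M4\int|y|^2(\zeta-\tilde\rho)$. Hence \eqref{2-4} yields $\tilde D-\frac12q(\zeta-\tilde\rho)\ge\frac bM\tilde D$, which is \eqref{2-5}.
\end{proof}

We say that $\bar\zeta\in\cR(\rho)$ is \emph{ordered by} a function $\Psi$ if it is a nondecreasing function of $\Psi$ in $B$. We call $(\bar\zeta,\Psi)$ a \emph{$\delta$-core} if $\bar\zeta$ is ordered by $\Psi=N*\bar\zeta+V$, where $V$ is harmonic in $B_{2R}$ and
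$$\|\bar\zeta-\rho\|_{L^1}+\|\nabla V\|_{L^\infty(B_{2R})}\le\delta.$$
By Lemma \ref{A1}, there are then numbers $t_s$ such that, up to null sets,
$$\{\bar\zeta>s\}=D_s:=\{y\in B:\Psi(y)>t_s\}.$$
By \eqref{2-2},
\begin{equation}\label{2-6}
\|\nabla\Psi-\nabla\psi_\rho\|_{L^\infty(B)}\le C\delta^{1/2}.
\end{equation}
We first improve \eqref{2-6} to an estimate that is invariant under scaling at the center.

\begin{lemma}\label{lem2-2}
For every $\sigma>0$ there is $\delta>0$ such that, for any $\delta$-core, $\Psi$ attains its maximum over $\overline B$ at a point $a$ with $|a|\le\sigma$, and
\begin{equation}\label{2-7}
|\nabla\Psi(y)-\nabla\psi_\rho(y-a)|\le\sigma|y-a|\quad\text{for all }y\in B.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\sigma\le c_0/2$. The constants $C$ and $K$ below do not depend on $\sigma$. By \eqref{2-1} and \eqref{2-6}, a maximum point $a$ is interior and $|a|\le C\delta^{1/2}$. It follows that \eqref{2-7} holds for $|y-a|\ge C\delta^{1/2}/\sigma$. Since $\rho$ has bounded variation, we also have $\|\bar\zeta-\rho(\cdot-a)\|_{L^1}\le C\delta^{1/2}$.

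Let $r_*\le C\delta^{1/2}/\sigma$ be the least number such that \eqref{2-7} holds for $|y-a|\ge r_*$, and suppose that $r_*>0$. On $\partial B_{r_*}(a)$ we have $|\nabla\Psi|\le Cr_*$. As $0\le-\Delta\Psi\le M$, the maximum principle bounds the oscillation of $\Psi$ on $B_{r_*}(a)$ by $Cr_*^2$. Integrating \eqref{2-7} along rays from $a$, we obtain
$$\frac{c_0}4\big(|y-a|^2-r_*^2\big)\le\Psi(a)-\Psi(y)\le C\big(|y-a|^2+r_*^2\big)\quad\text{in }B.$$
Since $|D_s|=\pi r(s)^2$, there is $K\ge1$ such that
$$D_s\subset B_{K(r(s)+r_*)}(a)\ \text{ for all }s,\qquad D_s\supset B_{r(s)/K}(a)\ \text{ if }r(s)\ge Kr_*.$$

Put $h_s=\mathbf 1_{D_s}-\mathbf 1_{B_{r(s)}(a)}$, and let $|y-a|=r_*$. Because $\nabla\Psi(a)=0$,
$$\nabla\Psi(y)-\nabla\psi_\rho(y-a)=\nabla V(y)-\nabla V(a)+\int T_s\,ds,$$
where $T_s=\nabla N*h_s(y)-\nabla N*h_s(a)$. There are two cases.
\begin{itemize}
\item If $r(s)\le2Kr_*$, then $h_s$ is supported in $B_{Cr_*}(a)$, and $|T_s|\le Cr_*$ by \eqref{2-2}.
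\item If $r(s)>2Kr_*$, then $h_s$ vanishes in $B_{r(s)/K}(a)\supset B_{2r_*}(a)$. Hence
$$|T_s|\le Cr_*\,r(s)^{-2}\|h_s\|_{L^1}\le Cr_*.$$
\end{itemize}
Take $r_0>2Kr_*$. The set of $s$ with $r(s)\le r_0$ has measure at most $\varpi(2r_0)$, and $\int\|h_s\|_{L^1}\,ds=\|\bar\zeta-\rho(\cdot-a)\|_{L^1}$. Using also $|D^2V|\le C\delta$ in $B$, we find
$$|\nabla\Psi(y)-\nabla\psi_\rho(y-a)|\le C\big(\delta+\varpi(2r_0)+r_0^{-2}\delta^{1/2}\big)r_*.$$
If we choose first $r_0$ and then $\delta$ small, the right-hand side is at most $\sigma r_*/2$. By continuity, \eqref{2-7} then extends inside the circle $|y-a|=r_*$. This contradicts the minimality of $r_*$.
\end{proof}

\begin{proposition}\label{prop2-3}
There is $\delta_0>0$ such that every $\delta_0$-core $(\bar\zeta,\Psi)$ has the following properties.
\begin{itemize}
\item[(i)] $D_s\subset B_{5/4}$ for all $s$.
\item[(ii)] If $1\le r\le4$, $|y|\le r$ and $r+\frac12\le|y'|\le R$, then $\Ps(y)-\Psi(y')\ge\frac1{100}$.
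\item[(iii)] For every $\zeta\in\cR(\rho)$, the number $D=\int\Psi(\bar\zeta-\zeta)$ satisfies
\begin{equation}\label{2-8}
\frac12q(\zeta-\bar\zeta)\le(1-\vartheta)D,\qquad \int_{|y|\ge2}\zeta\le100\,D.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Statement (ii) follows from \eqref{2-6}, since $\frac1{2\pi}\ln\frac98>\frac1{100}$. For the rest, we apply Lemma \ref{lem2-2} with a small $\sigma$, to be fixed in Step 3.

\emph{Step 1. Straightening the streamlines.} For $y=a+re\in B$ with $|e|=1$, define $\Phi(y)=\varrho(y)e$ by
$$\psi_\rho(\varrho(y))=\Psi(y)-\Psi(a)+\psi_\rho(0).$$
By \eqref{2-7}, $|\psi_\rho(\varrho)-\psi_\rho(r)|\le\sigma r^2/2$, so \eqref{2-1} gives $|\varrho-r|\le C\sigma r$. Using \eqref{2-1} and \eqref{2-7} again, we get $\nabla\varrho=\nabla\Psi/\psi_\rho'(\varrho)=e+O(\sigma)$. Thus $|D\Phi-I|\le C\sigma$ in $B\setminus\{a\}$.

Extend $\Phi-\mathrm{id}$ to a $C\sigma$-Lipschitz map of $\mathbb R^2$. Then $\Phi$ is a bi-Lipschitz homeomorphism with Jacobian $1+O(\sigma)$, and $B_{R/2}\subset\Phi(B)\subset B_{2R}$. In $B$ we have $\Psi=\psi_\rho\circ\Phi+\mathrm{const}$. Hence $\tilde D_s=\Phi(D_s)$ is a disk centered at $0$, of radius $(1+O(\sigma))r(s)$. This proves (i).

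The function $\tilde\rho=\int\mathbf 1_{\tilde D_s}\,ds$ satisfies the assumptions of Lemma \ref{lem2-1}, and $\int_{B_r}\tilde\rho\le(1+C\sigma)\int_{B_r}\rho$ for all $r$. Therefore $\psi_\rho-(1-C\sigma)\psi_{\tilde\rho}$ is radially nonincreasing. By \eqref{2-5}, every rearrangement $\zeta'$ of $\tilde\rho$ in $B_{2R}$ satisfies
\begin{equation}\label{2-9}
\int\psi_\rho\,(\tilde\rho-\zeta')\ge\frac\Lambda2\,q(\zeta'-\tilde\rho),\qquad \Lambda=\frac{1-C\sigma}{1-2\vartheta}.
\end{equation}

\emph{Step 2. Duality on the level sets.} The map $\Phi$ does not preserve area, so \eqref{2-9} cannot be applied to $\zeta\circ\Phi^{-1}$. Instead, let $v$ be any continuous function on $\overline{B_{2R}}$. Let $\zeta'$ be a rearrangement of $\tilde\rho$ in $B_{2R}$ that is similarly ordered with $\psi_\rho+v$. This means that for each $s$ there is a number $\tau_s$ such that, with $w_s=\psi_\rho+v-\tau_s$,
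$$\{w_s>0\}\subset\{\zeta'>s\}\subset\{w_s\ge0\}.$$
The function $(w_s)_+-w_s\mathbf 1_{\tilde D_s}$ is nonnegative. Also $|\{\zeta>s\}|=|D_s|$ and $|\{\zeta'>s\}|=|\tilde D_s|$. Hence
\begin{align*}
\int_B(\Psi+v\circ\Phi)(\mathbf 1_{\{\zeta>s\}}-\mathbf 1_{D_s})
&=\int_B(w_s\circ\Phi)(\mathbf 1_{\{\zeta>s\}}-\mathbf 1_{D_s})\\
&\le\int_B\big((w_s)_+-w_s\mathbf 1_{\tilde D_s}\big)\circ\Phi\\
&\le(1+C\sigma)\int_{B_{2R}}\big((w_s)_+-w_s\mathbf 1_{\tilde D_s}\big)\\
&=(1+C\sigma)\int_{B_{2R}}(\psi_\rho+v)(\mathbf 1_{\{\zeta'>s\}}-\mathbf 1_{\tilde D_s}).
\end{align*}
Put $h=\zeta-\bar\zeta$ and $h'=\zeta'-\tilde\rho$. Integrating in $s$ and using \eqref{2-9}, we obtain
\begin{equation}\label{2-10}
\int(v\circ\Phi)h-D\le(1+C\sigma)\Big(\int vh'-\frac\Lambda2q(h')\Big).
\end{equation}

\emph{Step 3. The choice of $v$.} Let $\mu$ be the density of the push-forward of $h\,dy$ under $\Phi$. For $\beta>0$ take $v=\beta\,(N*\mu-b\,m(\mu)\cdot y)$. Denote the bilinear form of $q$ by $q(\cdot,\cdot)$. Then $\int(v\circ\Phi)h=\beta q(\mu)$, and
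$$\int vh'=\beta q(\mu,h')\le\frac\Lambda2q(h')+\frac{\beta^2}{2\Lambda}q(\mu).$$
With $\beta=\Lambda/(1+C\sigma)$, inequality \eqref{2-10} becomes $D\ge\frac\beta2q(\mu)$.

To compare $q(\mu)$ with $q(h)$, note that
$$\|h\|^2=\int\big((N*h)\circ\Phi^{-1}\big)\mu\le(1+C\sigma)\|h\|\,\|\mu\|.$$
Moreover $|m(\mu)-m(h)|=|\int(\Phi-\mathrm{id})h|\le C\sigma\|h\|$ by \eqref{2-3}. So $q(\mu)\ge(1-C\sigma)q(h)$, and
$$\tfrac12q(h)\le(1+C\sigma)(1-2\vartheta)D.$$
For small $\sigma$ this gives the first inequality in \eqref{2-8}.

Finally, (i) and (ii) imply $t_s-\Psi\ge\frac1{100}$ in $B\setminus B_2$. The second inequality in \eqref{2-8} follows from the identity
$$D=\int\!\!\int_{\{\zeta>s\}\triangle D_s}|\Psi-t_s|\,dy\,ds.\qedhere$$
\end{proof}

\section{The proof of existence and uniqueness}

Fix a critical point $\bz_0$ and a small closed ball $\mathbb B\subset\Omega^k$ around it, in which the $k$ points remain distinct. All centers $\bz$ below lie in $\mathbb B$. We take $\ep$ so small that the disks $B_{3R\ep}(z_i)$ are disjoint and contained in $\Omega$.

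Set $K_{ii}=-H$, and $K_{ij}=G$ for $i\ne j$. Define
\begin{gather*}
V_i[\bz,\bzeta](y)=\frac1{\kappa_i}\sum_j\kappa_j\int K_{ij}(z_i+\ep y,z_j+\ep y')\,\zeta_j(y')\,dy',\\
\cI(\bz,\bzeta)=\frac12\sum_i\kappa_i^2\int\zeta_i\,V_i[\bz,\bzeta],\qquad
\cE(\bz,\bzeta)=\frac12\sum_i\kappa_i^2\int\zeta_i\,N*\zeta_i+\cI(\bz,\bzeta).
\end{gather*}
Each $V_i$ is harmonic in $B_{2R}$. Up to additive constants that depend only on $\ep$ and the circulations, the energy and the stream function of $\omega[\bz,\bzeta]$ are
\begin{equation}\label{3-1}
E=\cE(\bz,\bzeta),\qquad \psi(z_i+\ep y)=\kappa_i\big(N*\zeta_i+V_i[\bz,\bzeta]\big)(y).
\end{equation}
By the symmetry of $G$ and $H$,
\begin{equation}\label{3-2}
\nabla_{z_i}\cI(\bz,\bzeta)=\frac{\kappa_i^2}\ep\int\zeta_i\,\nabla V_i[\bz,\bzeta].
\end{equation}
Here and below, $\bz$ is differentiated with $\bzeta$ held fixed.

Given two configurations with the same profiles, write $\xi=\bz-\bar\bz$, $h_i=\zeta_i-\bar\zeta_i$ and $\|h\|^2=\sum_i\|h_i\|^2$. The kernels $K_{ij}$ are smooth where they are evaluated. So Taylor's formula and \eqref{2-3} give, on $B_{2R}$ and for $l=1,2$,
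\begin{equation}\label{3-3}
|D^lV_i[\bz,\bzeta]|\le C\ep^l,\qquad
\big|D^l\big(V_i[\bz,\bzeta]-V_i[\bar\bz,\bar\bzeta]\big)\big|\le C\ep^l\big(|\xi|+\ep\|h\|\big),
\end{equation}
and also
\begin{gather}
\big\|\cI(\cdot,\bzeta)+\tfrac12\cW\big\|_{C^2(\mathbb B)}\le C\ep,\label{3-4}\\
\cI(\bz,\bzeta)-\cI(\bz,\bar\bzeta)=\sum_i\kappa_i^2\int h_i\,V_i[\bz,\bar\bzeta]+O(\ep^2\|h\|^2).\label{3-5}
\end{gather}
If $\bzeta$ and $\bar\bzeta$ are centered, the first-order terms in $\ep y$ integrate to zero. In that case \eqref{3-4} holds with $C\ep^2$ on the right, and
\begin{equation}\label{3-6}
|\nabla_\bz\cI(\bz,\bzeta)-\nabla_\bz\cI(\bz,\bar\bzeta)|\le C\ep^2\|h\|.
\end{equation}

Call $(\bz,\bzeta)$ \emph{balanced} if, for every $i$, the pair $(\zeta_i,\Psi_i)$ is a $\delta_0$-core, where
$$\Psi_i=N*\zeta_i+V_i[\bz,\bzeta]-b\,m(\zeta_i)\cdot y.$$

\begin{lemma}\label{lem3-1}
For small $\ep$ the following statements hold.
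\begin{itemize}
\item[(i)] Every steady vortex is balanced.
\item[(ii)] A balanced configuration satisfies $b\,m(\zeta_i)=\ep\kappa_i^{-2}\nabla_{z_i}\cI(\bz,\bzeta)$. It is a steady vortex if and only if $\nabla_\bz\cI(\bz,\bzeta)=0$.
\item[(iii)] Two balanced configurations with the same profiles satisfy $\|h\|\le C\ep|\xi|$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) follows from \eqref{3-1}, \eqref{3-3} and Lemma \ref{A2}.

By Proposition \ref{prop2-3}(i), the level sets $D_s$ of a balanced core are compactly contained in $B$. So $\int_{D_s}\nabla\Psi_i=\int_B\nabla(\Psi_i-t_s)_+=0$, and hence $\int\zeta_i\nabla\Psi_i=0$. Since $\nabla N$ is odd, $\int\zeta_i\nabla N*\zeta_i=0$. Together with \eqref{3-2}, this gives the identity in (ii). A balanced configuration is a steady vortex exactly when it is centered, which proves the rest of (ii).

For (iii), apply \eqref{2-8} at $\bar\zeta_i$ and at $\zeta_i$, and add the two inequalities:
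\begin{align*}
q(h_i)&\le(1-\vartheta)\int(\Psi_i-\bar\Psi_i)h_i\\
&=(1-\vartheta)\Big(q(h_i)+\int\big(V_i[\bz,\bzeta]-V_i[\bar\bz,\bar\bzeta]\big)h_i\Big).
\end{align*}
By \eqref{2-3} and \eqref{3-3}, it follows that $\|h\|\le C\ep(|\xi|+\ep\|h\|)$. This implies (iii).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
\emph{Existence.} The weak $L^2$ closure $\overline{\cR(\rho_i)}$ is convex and weakly compact \cite{Bu1}. For each $\bz\in\mathbb B$, the weakly continuous functional
$$\sum_i\kappa_i^2\mathcal F(\zeta_i)+\cI(\bz,\bzeta)$$
therefore has a maximizer $\bzeta$ on $\prod_i\overline{\cR(\rho_i)}$. The first-order condition says that $\zeta_i$ maximizes $\zeta'\mapsto\int\Psi_i\zeta'$ over $\overline{\cR(\rho_i)}$. By Lemma \ref{A1}, $\zeta_i$ belongs to $\cR(\rho_i)$ and is ordered by $\Psi_i$. Comparing with $(\rho_1,\dots,\rho_k)$, and using \eqref{2-4} and \eqref{3-4}, we find
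$$\|\zeta_i-\rho_i\|_{L^1}+|m(\zeta_i)|\le C\ep^{1/2}.$$
Thus $(\bz,\bzeta)$ is balanced. By Lemma \ref{lem3-1}(iii), $\bzeta=\bzeta(\bz)$ is unique and depends continuously on $\bz$ in the norm $\|\cdot\|$.

Consequently the map
$$\bz\longmapsto\bz+2\,D^2\cW(\bz_0)^{-1}\,\nabla_\bz\cI(\bz,\bzeta(\bz))$$
is continuous. By \eqref{3-4} it equals $\bz_0+O(|\bz-\bz_0|^2+\ep)$. For $\eta_0$ small, and then $\ep$ small, it maps the ball $|\bz-\bz_0|\le\eta_0$ into itself. By Brouwer's theorem it has a fixed point, which gives a steady vortex by Lemma \ref{lem3-1}(ii). This vortex is centered, so $\nabla\cW(\bz)=O(\ep^2)$ and $|\bz-\bz_0|\le C\ep^2$. The bound on the supports is Proposition \ref{prop2-3}(i).

\emph{Uniqueness.} Let $(\bz,\bzeta)$ and $(\bar\bz,\bar\bzeta)$ be two steady vortices with centers in this ball. By Lemma \ref{lem3-1}, \eqref{3-4} and \eqref{3-6},
$$0=\nabla_\bz\cI(\bz,\bzeta)-\nabla_\bz\cI(\bar\bz,\bar\bzeta)=-\tfrac12D^2\cW(\bz_0)\,\xi+O\big((\eta_0+\ep)|\xi|\big).$$
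Hence $\xi=0$, and then $h=0$ by Lemma \ref{lem3-1}(iii). \qed

\section{The nonlinear instability}

Let $\bar\omega=\omega[\bar\bz,\bar\bzeta]$ be a steady vortex with $\ep$ small. Write
$$\bar V_i=V_i[\bar\bz,\bar\bzeta],\qquad \bar\Psi_i=N*\bar\zeta_i+\bar V_i,\qquad \bar\cI(\bz)=\cI(\bz,\bar\bzeta).$$
By Lemma \ref{lem3-1}, Proposition \ref{prop2-3} applies to each core, and $\nabla\bar\cI(\bar\bz)=0$. We measure the deformation of a centered configuration $\bzeta$ by the number $d\ge0$ defined by
$$d^2=\sum_i\kappa_i^2\int\bar\Psi_i\,(\bar\zeta_i-\zeta_i).$$
Since $m(h_i)=0$, \eqref{2-8} gives
\begin{equation}\label{4-1}
\frac12\sum_i\kappa_i^2\|h_i\|^2\le(1-\vartheta)d^2,\qquad \int_{|y|\ge2}\zeta_i\le Cd^2.
\end{equation}

\begin{lemma}\label{lem4-1}
For small $\ep$, every $\bz\in\mathbb B$ and every centered $\bzeta$,
$$\cE(\bar\bz,\bar\bzeta)-\cE(\bz,\bzeta)\ge\frac\vartheta2d^2+\bar\cI(\bar\bz)-\bar\cI(\bz)-C\ep^2|\xi|\,d.$$
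\end{lemma}

\begin{proof}
By \eqref{3-5} and \eqref{4-1},
$$\cE(\bar\bz,\bar\bzeta)-\cE(\bar\bz,\bzeta)=d^2-\frac12\sum_i\kappa_i^2\|h_i\|^2+O(\ep^2\|h\|^2)\ge\frac\vartheta2d^2.$$
Integrating \eqref{3-6} along the segment from $\bz$ to $\bar\bz$, we get
$$\cE(\bar\bz,\bzeta)-\cE(\bz,\bzeta)=\bar\cI(\bar\bz)-\bar\cI(\bz)+O(\ep^2|\xi|\,d).$$
The lemma follows by adding the two relations.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
After increasing $\lambda$ slightly, we may assume that no eigenvalue of $\mathbb A$ has real part $\lambda$. Let $\mathbb R^{2k}=X_+\oplus X_-$ be the splitting according to real parts greater and smaller than $\lambda$. There are inner products on $X_\pm$, with norms $|\cdot|_\pm$, and a number $\beta>0$ such that
$$\langle\mathbb A\xi_+,\xi_+\rangle_+\ge(\lambda+\beta)|\xi_+|_+^2,\qquad \langle\mathbb A\xi_-,\xi_-\rangle_-\le(\lambda-\beta)|\xi_-|_-^2.$$
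We shall fix a small $\eta>0$, independent of $\ep$. We then take $\eta_*\le\eta$ so small that $|\xi|\le\eta_*$ implies $|\xi_+|_+<\eta$, and finally take $\ep_*$ small.

Each of the $k$ pieces of $\omega(0)$ is transported by the flow. Let $z_i(t)$ be the center of mass of the $i$-th piece, and let $\zeta_i(t)$ be its rescaled shape, which is a centered rearrangement of $\rho_i$. Put
$$\xi(t)=\bz(t)-\bar\bz,\qquad p(t)=|\xi_+(t)|_+.$$
Let $[0,T)$ be the maximal interval on which
\begin{equation}\label{4-2}
|\xi_\pm(t)|_\pm<\eta\qquad\text{and}\qquad \operatorname{supp}\zeta_i(t)\subset B_5\ \text{ for all }i.
\end{equation}
Steps 1--3 take place on this interval.

\emph{Step 1. The centers separate exponentially.} The center of a core moves with the mean velocity of that core, to which $N*\zeta_i$ does not contribute. By \eqref{3-1}, \eqref{3-2} and \eqref{3-6},
\begin{equation}\label{4-3}
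\dot\bz=\mathbb K\nabla_\bz\cI(\bz,\bzeta)=\mathbb K\nabla\bar\cI(\bz)+O(\ep^2d).
\end{equation}
Energy is conserved and $\bzeta(0)=\bar\bzeta$. Hence the left-hand side in Lemma \ref{lem4-1} equals $\bar\cI(\bar\bz)-\bar\cI(\bz(0))$, and
\begin{equation}\label{4-4}
\frac\vartheta2d(t)^2\le\bar\cI(\bz(t))-\bar\cI(\bz(0))+C\ep^2|\xi(t)|\,d(t).
\end{equation}
Since $\nabla\bar\cI(\bar\bz)=0$, this implies $d(t)\le C(|\xi(t)|+|\xi^0|)$. Then \eqref{4-3} and \eqref{3-4} give
$$|\dot\xi-\mathbb A\xi|\le C(\ep+\eta)\big(|\xi(t)|+|\xi^0|\big).$$

Initially $\xi_-=0$. As long as $|\xi_-|_-\le p$ and $p\ge p(0)/2$, both components of $\dot\xi-\mathbb A\xi$ have norm at most $\beta p/2$, provided $\eta$ and $\ep$ are small. So $\dot p\ge(\lambda+\beta/2)p$. At a time when $|\xi_-|_-=p$, we would have $\frac d{dt}|\xi_-|_-\le(\lambda-\beta/2)p<\dot p$. Both conditions therefore persist on $[0,T)$, and there
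\begin{equation}\label{4-5}
\lambda p\le\dot p\le Cp,\qquad |\xi|\le Cp,\qquad \int_0^tp(\tau)\,d\tau\le\frac{p(t)}\lambda.
\end{equation}
In particular $T\le\lambda^{-1}\ln(\eta/p(0))$.

\emph{Step 2. The deformation is of order $\ep^2p$.} The matrix $\mathbb K$ is antisymmetric, and $|\nabla\bar\cI(\bz)|\le C|\xi|$. Hence \eqref{4-3} gives
$$\Big|\frac d{dt}\bar\cI(\bz(t))\Big|\le C\ep^2p\,d.$$
Insert this into \eqref{4-4} and use \eqref{4-5}. We obtain $d(t)^2\le C\ep^2p(t)\sup_{[0,t]}d$. Since $p$ is increasing, it follows that
\begin{equation}\label{4-6}
d(t)\le C\ep^2p(t).
\end{equation}

\emph{Step 3. No fluid leaks from the cores.} Let $x(t)$ be a particle trajectory in the support of the $i$-th piece. Put $y(t)=(x(t)-z_i(t))/\ep$ and $V_i=V_i[\bz(t),\bzeta(t)]$. By \eqref{3-1},
$$\dot y=\frac{\kappa_i}{\ep^2}\Big(\nabla^\perp N*\zeta_i(y)+\nabla^\perp V_i(y)-\int\zeta_i\nabla^\perp V_i\Big)
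=\frac{\kappa_i}{\ep^2}\big(\nabla^\perp\bar\Psi_i(y)+\mathbf e\big).$$
Here we used $\int\bar\zeta_i\nabla\bar V_i=0$ and set, with $U=V_i-\bar V_i$,
$$\mathbf e=\nabla^\perp N*h_i(y)+\Big(\nabla^\perp U(y)-\int\zeta_i\nabla^\perp U\Big)-\int h_i\nabla^\perp\bar V_i.$$
By \eqref{3-3} with $l=2$ and by \eqref{2-3}, the last two terms are $O(\ep^2(|\xi|+d))$.

We estimate the first term for $3\le|y|\le4$. Take a smooth cut-off $\chi$, equal to $1$ on $B_2$ and supported in $B_{5/2}$. By \eqref{2-3}, $|\nabla N*(\chi h_i)(y)|\le C\|h_i\|\le Cd$. The function $(1-\chi)h_i=(1-\chi)\zeta_i$ has mass at most $Cd^2$ by \eqref{4-1}. So by \eqref{2-2} its contribution is also at most $Cd$. In view of \eqref{4-6}, $|\mathbf e|\le C\ep^2p$. Therefore
$$\Big|\frac d{dt}\bar\Psi_i(y(t))\Big|\le Cp(t)\qquad\text{whenever }3\le|y(t)|\le4.$$

By \eqref{4-5}, the total change of $\bar\Psi_i(y(t))$ during a passage from $|y|=3$ to $|y|=4$ would be at most $C\eta$. By Proposition \ref{prop2-3}(ii) it must be at least $\frac1{100}$. For small $\eta$, no such passage occurs. Since $|y(0)|<3/2$, we conclude that $\operatorname{supp}\zeta_i(t)\subset\overline{B_4}$ on $[0,T]$.

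\emph{Step 4. Conclusion.} By Steps 1 and 3, the only way in which \eqref{4-2} can fail at time $T$ is that $p(T)=\eta$. Hence $|\xi(T)|>\eta_*$. For some $i$ we have $|z_i(T)-\bar z_i|\ge\eta_*/\sqrt k$. For small $\ep$, the $i$-th cores of $\omega(T)$ and $\bar\omega$ are then disjoint from each other and from all the other cores. So $\|\omega(T)-\bar\omega\|_{L^1}\ge2|\kappa_i|$, which proves (i).

For (ii), fix $\ep$ and take $\xi^0_n\to0$ in $X_+\setminus\{0\}$. The corresponding times $T_n$ tend to infinity, because $\dot p\le Cp$. Let $\omega^n$ be the $n$-th solution, shifted in time so that $T_n$ becomes $0$. By \eqref{4-5}, \eqref{4-6} and \eqref{2-3}, every Lipschitz function $\phi$ satisfies
\begin{equation}\label{4-7}
\Big|\int_\Omega\phi\,(\omega^n(t)-\bar\omega)\Big|\le C\,\mathrm{Lip}(\phi)\,e^{\lambda t},\qquad -T_n\le t\le0.
\end{equation}
The $\omega^n$ are uniformly bounded and weakly equicontinuous in time, and the map $\omega\mapsto\nabla\psi$ is compact. So a subsequence converges weakly, at every time, to a bounded solution $\omega$ of \eqref{1-1}.

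By \eqref{4-7}, $\omega(t)\rightharpoonup\bar\omega$ as $t\to-\infty$. Since $\|\omega(t)\|_{L^2}\le\|\bar\omega\|_{L^2}$, the convergence is strong in $L^2$, and hence in every $L^p$ with $p<\infty$. Along a further subsequence, all $\omega^n(0)$ vanish on the same core of $\bar\omega$. Thus $\omega(0)\ne\bar\omega$, and $\omega$ is not stationary. \qed

\section{The nonlinear stability}

Now let $k=1$. Replacing $\omega(t)$ by $-\omega(-t)$ if necessary, we may assume $\kappa_1>0$. We use the following theorem of Burton.

\begin{proposition}[{\cite[Theorem 1]{Bu2}}]\label{prop5-1}
Let $4/3<p<\infty$ and $\bar\omega\in L^p(\Omega)$. Suppose that $E(\omega)<E(\bar\omega)$ for every rearrangement $\omega\ne\bar\omega$ of $\bar\omega$ in $\Omega$ that is sufficiently close to $\bar\omega$ in $L^p$. Then $\bar\omega$ is steady and stable in $L^p$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{thm3}.}
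In a simply connected domain, the Robin function solves $\Delta h=\frac2\pi e^{4\pi h}$. So a non-degenerate critical point is either a local minimum or a saddle point. At a saddle point $\det\mathbb A<0$, and $\omega_\ep$ is unstable by Theorem \ref{thm2}.

Let $z_0$ be a minimum, and write $\omega_\ep=\omega[\bar z,\bar\zeta]$. By \eqref{3-4}, $D^2\bar\cI$ is uniformly negative definite near $z_0$. Hence Lemma \ref{lem4-1} gives
\begin{equation}\label{5-1}
E(\omega_\ep)-E(\omega[z,\zeta])\ge c\big(d^2+|z-\bar z|^2\big)
\end{equation}
for all centered $\zeta\in\cR(\rho)$ and all $z$ with $|z-\bar z|\le3\ep$.

Let $\omega$ be any rearrangement of $\omega_\ep$ in $\Omega$, with stream function $\psi$. By Proposition \ref{prop2-3}(ii) and the maximum principle, the stream function $\psi_\ep$ of $\omega_\ep$ satisfies
$$\inf_{B_{2\ep}(\bar z)}\psi_\ep>\sup_{\Omega\setminus B_{3\ep}(\bar z)}\psi_\ep.$$
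If $\omega$ is close enough to $\omega_\ep$ in $L^p$, then $\psi$ is uniformly close to $\psi_\ep$ and satisfies the same inequality.

Let $\omega'$ be a rearrangement of $\omega$ that is similarly ordered with $\psi$. The set $\{\omega'>0\}$ has area at most $\pi\ep^2$, so it is contained in $B_{3\ep}(\bar z)$. Thus \eqref{5-1} applies to $\omega'$. Furthermore,
$$E(\omega')-E(\omega)=\int_\Omega\psi\,(\omega'-\omega)+E(\omega'-\omega)\ge E(\omega'-\omega).$$
Hence $E(\omega)\le E(\omega')\le E(\omega_\ep)$, and equality throughout forces $\omega=\omega'=\omega_\ep$. Proposition \ref{prop5-1} completes the proof. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor1}.}
By Caffarelli and Friedman \cite{CF}, the Robin function of a bounded convex planar domain has a unique critical point $z_0$, which is a non-degenerate minimum. By \cite{Bu1}, maximizers exist, and each maximizer $\omega$ is a nondecreasing function of its stream function $\psi$. In particular $\{\omega>0\}=\{\psi>\tau\}$ up to a null set, for some $\tau\ge0$.

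We localize $\omega$ by the method of \cite{Tu}. Comparison with $\ep^{-2}\rho((\cdot-z_0)/\ep)$, together with Riesz's inequality, gives
\begin{equation}\label{5-2}
E(\omega)\ge\frac1{4\pi}\ln\frac1\ep-C,\qquad \iint H(x,y)\,\omega(x)\omega(y)\,dxdy\le H(z_0,z_0).
\end{equation}
Since $-\Delta\psi\le M\ep^{-2}$ and $|\{\psi>\tau\}|\le\pi\ep^2$, Talenti's inequality \cite{Ta} yields $\psi\le\tau+M/4$. So $\tau\ge\frac1{2\pi}\ln\frac1\ep-C$. Because $G\le N+C$, every $x$ with $\psi(x)>\tau$ satisfies
$$\int\ln\frac\ep{|x-y|}\,\omega(y)\,dy\ge-C.$$
The positive part of this integral is bounded. Hence the mass of $\omega$ outside $B_{L\ep}(x)$ is at most $C/\ln L$, which is less than $1/2$ for a large fixed $L$. It follows that $\operatorname{supp}\omega$ has diameter at most $2L\ep$.

Comparison with a supporting half-plane gives
$$H(x,y)\ge-\frac1{2\pi}\ln\big(|x-y|+2\operatorname{dist}(x,\partial\Omega)\big).$$
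So \eqref{5-2} keeps the center of $\omega$ away from $\partial\Omega$, and then forces it to tend to $z_0$ as $\ep\to0$. Thus $\omega$ is a steady vortex with $R=8+5L$, and Theorems \ref{thm1} and \ref{thm3} apply. \qed

\appendix
\section{Two lemmas on rearrangements}

Let $f^\sharp$ denote the decreasing rearrangement on $(0,|B|)$ of a function $f$ on $B$. By Ryff's theorem \cite{Ry}, $f=f^\sharp\circ\Theta$ for some measure-preserving map $\Theta:B\to(0,|B|)$. The first lemma is a variant of results in \cite{Bu1}. It does not use the modulus $\varpi$.

\begin{lemma}\label{A1}
Let $\zeta\in\overline{\cR(\rho)}$ and $\Psi=N*\zeta+V$, with $V$ harmonic near $\overline B$. Then $\zeta$ maximizes $\zeta'\mapsto\int\Psi\zeta'$ over $\overline{\cR(\rho)}$ if and only if $\zeta\in\cR(\rho)$ and $\zeta$ is ordered by $\Psi$. In that case, for each $s>0$, the set $\{\zeta>s\}$ agrees up to a null set with a set of the form $\{y\in B:\Psi(y)>t_s\}$.
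\end{lemma}

\begin{proof}
Write $\Psi=\Psi^\sharp\circ\Theta$ and put $\hat\zeta=\rho^\sharp\circ\Theta\in\cR(\rho)$. For every $\zeta'\in\overline{\cR(\rho)}$ and every $t$,
$$\int_{\{\Psi>t\}}\zeta'\le\int_{\{\Psi>t\}}\hat\zeta.$$
Integrating in $t$, we see that $\zeta$ is a maximizer if and only if equality holds for $\zeta'=\zeta$ and all $t$. Any ordered rearrangement has this property.

Conversely, suppose that equality holds. Then $\int g(\Psi)\zeta=\int g(\Psi)\hat\zeta$ for every bounded Borel function $g$. On a level set of $\Psi$ of positive measure, $\zeta=-\Delta\Psi=0$ a.e., and hence $\hat\zeta=0$ a.e.\ there too. Off these level sets, $\Theta$ is a function of $\Psi$. So $\hat\zeta$ is a nondecreasing function of $\Psi$, and $\int\zeta\hat\zeta=\int\hat\zeta^2$. It follows that
$$\|\zeta-\hat\zeta\|_{L^2}^2=\|\zeta\|_{L^2}^2-\|\hat\zeta\|_{L^2}^2\le0.$$
The last assertion of the lemma holds because $\zeta=0$ a.e.\ on each level set of $\Psi$.
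\end{proof}

The second lemma shows that every steady core is nearly radial. The combination of the isoperimetric inequality with a Pohozaev identity goes back to Lions \cite{Li}; see also \cite{GPSY}.

\begin{lemma}\label{A2}
For every $\delta>0$ there is $\delta'>0$ with the following property. Let $\rho\in\mathcal P$, and let $\zeta\in\cR(\rho)$ vanish outside $B_{R/2}$ and satisfy $m(\zeta)=0$. Suppose that $\zeta$ is ordered by $N*\zeta+V$, where $V$ is harmonic in $B_{2R}$ and $|\nabla V|\le\delta'$. Then $\|\zeta-\rho\|_{L^1}\le\delta$.
\end{lemma}

\begin{proof}
Suppose not, and let $\rho_n,\zeta_n,V_n$ be counterexamples with $\nabla V_n\to0$ uniformly. Along a subsequence, $\rho_n\to\rho$ in $L^2$ by Helly's theorem, and $\zeta_n\rightharpoonup\zeta$. Then $N*\zeta_n\to\psi:=N*\zeta$ uniformly in $B$.

By Ryff's theorem, each element of $\cR(\rho_n)$ lies within $L^2$ distance $\|\rho_n-\rho\|_{L^2}$ of $\cR(\rho)$, and conversely. Hence $\zeta\in\overline{\cR(\rho)}$, and $\zeta$ maximizes $\zeta'\mapsto\int\psi\zeta'$ there. By Lemma \ref{A1}, $\zeta\in\cR(\rho)$ and $\zeta$ is ordered by $\psi$. The $L^2$ norms converge, so $\zeta_n\to\zeta$ strongly. It remains to prove that $\zeta=\rho$.

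The level sets $D_s=\{y\in B:\psi>t_s\}$ of $\zeta$ lie in $\overline{B_{R/2}}$. Put
$$\mu(t)=|\{y\in B:\psi>t\}|,\qquad \Gamma(A)=\int_0^A\rho^\sharp.$$
For a.e.\ $t>t_s$, the isoperimetric inequality, the coarea formula and the equation $-\Delta\psi=\zeta$ give, as in \cite{Ta},
$$4\pi\mu(t)\le\operatorname{Per}(\{\psi>t\})^2\le-\mu'(t)\,\Gamma(\mu(t)).$$
Therefore
\begin{equation}\label{A-1}
\int\!\!\int_{D_s}(\psi-t_s)\,dy\,ds\le\frac1{4\pi}\int\!\!\int_0^{|D_s|}\Gamma(A)\,dA\,ds=\frac1{4\pi}\int_0^{|B|}\Gamma\,\Gamma'\,dA=\frac1{8\pi}.
\end{equation}
On the other hand, $\int_{D_s}y\cdot\nabla\psi=-2\int_{D_s}(\psi-t_s)$, and symmetrizing the double integral gives $\int\zeta\,y\cdot\nabla\psi=-\frac1{4\pi}$. So equality holds in \eqref{A-1}. By the equality case of the isoperimetric inequality, almost every $D_s$ is a disk. Denote its center by $a_s$.

These disks are nested, and $\nabla N*\mathbf 1_{D_s}=-\frac12(y-a_s)$ in $D_s$. Since $\nabla N$ is odd, it follows that
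$$\int_{D_s}\nabla N*\mathbf 1_{D_{s'}}=-\frac12\min(|D_s|,|D_{s'}|)\,(a_s-a_{s'}).$$
We also have $\int_{D_s}\nabla\psi=0$. Multiplying this by $a_s$ and integrating in $s$, we obtain
$$\iint\min(|D_s|,|D_{s'}|)\,|a_s-a_{s'}|^2\,ds\,ds'=0.$$
So the disks are concentric. Since $m(\zeta)=0$, their common center is $0$, and $\zeta=\rho$.
\end{proof}

\end{document}
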